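\documentclass[letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}

\begin{document}
\title{Characterization of semi-hyperbolic Julia sets via weak tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rational map with non-empty Fatou set is semi-hyperbolic if and only if all its periodic Fatou components are attracting and the plane is not a weak tangent of its Julia set, that is, the Julia set is porous. For a polynomial without Siegel disks, it follows that the basin of infinity $D$ is a John domain as soon as every weak tangent of $\partial D$ has a complementary component coming from $D$, whatever its shape. This strengthens a theorem of Carleson, Jones and Yoccoz and extends it to rational maps. We also deduce that the Julia set of every infinitely renormalizable quadratic polynomial has Assouad dimension $2$.
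\end{abstract}

\maketitle

\section{Introduction}

In this paper we use the weak tangents of a Julia set to decide whether a rational map is semi-hyperbolic, and whether the basin of infinity of a polynomial is a John domain. A closed set $Y\subset\C$ is a \textit{weak tangent} of a closed set $E\subset \C$ if $(E-p_n)/\lambda_n\to Y$ in the local Hausdorff sense, for some $p_n\in E$ and positive $\lambda_n\to0$. When $E=\partial D$ for an open set $D$, a component of $\C\setminus Y$ is a \textit{$D$-component} if one of its points lies in $(D-p_n)/\lambda_n$ for infinitely many $n$.

Improving a result of Kinneberg \cite{Kin}, Karafyllia \cite{Kar} showed that a bounded simply connected domain $D$ is a John domain exactly when all $D$-components of all weak tangents of $\partial D$ are John domains. A principal source of John domains is complex dynamics, where they correspond to the following notion.

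\begin{definition}
A rational map $f$ of degree at least $2$, with Julia set $J$, is \textit{semi-hyperbolic} if there are $r>0$ and $N\in\N$ such that $f^n$ has degree at most $N$ on every component of $f^{-n}(B(x,r))$, for all $x\in J$ and $n\in \N$.
\end{definition}

Equivalently, $f$ has no parabolic cycle and no recurrent critical point in $J$ \cite{Man,CYZ}. Carleson, Jones and Yoccoz \cite{CYZ} proved that a polynomial is semi-hyperbolic if and only if its basin of infinity is a John domain (in the spherical metric). For rational maps, Mihalache \cite{Mih} proved that semi-hyperbolicity makes the Fatou components John domains, but that the converse fails. Rivera-Letelier \cite{RL} characterized semi-hyperbolic maps by the doubling property of the measure of maximal entropy, which refers to the dynamics and not only to the set $J$.

A much weaker geometric property is porosity. A set is \textit{porous} if there is $\alpha>0$ such that every disk of radius $r$ contains a disk of radius $\alpha r$ that misses the set. Przytycki and Urba\'nski \cite{PU} proved that a Julia set other than the sphere is porous if it contains no recurrent critical point. The results that we know in the opposite direction treat special maps. For example, McMullen \cite{Mc1} showed that Feigenbaum Julia sets with a priori bounds blow up to the plane at the critical point, and Fraser and Stuart \cite{FS} showed that a Cremer point forces Assouad dimension $2$. Our main result is a general converse. We always choose the coordinate so that $J\subset\C$.

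\begin{theorem}\label{main}
Let $f$ be a rational map of degree at least $2$ with non-empty Fatou set, and without parabolic cycles, Siegel disks or Herman rings. The following are equivalent.
\begin{enumerate}
\item $f$ is semi-hyperbolic.
\item $J$ is porous.
\item The plane is not a weak tangent of $J$.
\item The Assouad dimension of $J$ is less than $2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the number of critical points, connectivity, renormalizability or a priori bounds. The hypothesis on the Fatou set holds for every semi-hyperbolic map. It cannot be dropped, since parabolic quadratic Julia sets are porous \cite{PU}, and so are those with a Siegel disk of bounded type \cite{Mc2}. We do not determine in general which maps with parabolic cycles or rotation domains have porous Julia sets.
\end{remark}

For polynomials we obtain that, in the criterion of \cite{Kar}, the shape of the $D$-components plays no role. It is enough that they exist.

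\begin{theorem}\label{poly}
Let $f$ be a polynomial of degree at least $2$ without Siegel disks, and let $D$ be its basin of infinity. The following are equivalent.
\begin{enumerate}
\item $D$ is a John domain.
\item Every weak tangent of $\partial D$ has a $D$-component.
\item $f$ is semi-hyperbolic.
\end{enumerate}
\end{theorem}

\begin{remark}
For general domains (2) does not imply (1). One can attach to a square a sequence of smaller squares through doors whose relative widths tend to zero.
\end{remark}

\begin{corollary}\label{uni}
Suppose that $z^d+b$, $d\ge2$, has no Siegel disk. Its Julia set $J$ has Assouad dimension $2$ if and only if $0$ lies in $J$ and is recurrent. In particular, this is the case whenever the map is infinitely renormalizable.
\end{corollary}

Theorem \ref{main} also applies to Collet--Eckmann maps with non-empty Fatou set and a recurrent critical point in $J$. Their Julia sets have box dimension less than $2$ \cite{PR}, and we see that they have Assouad dimension $2$.

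We prove Theorem \ref{main} in Section \ref{mainsec}, where all the work is in the implication from (2) to (1). Theorem \ref{poly} and Corollary \ref{uni} are derived in Section \ref{further}. Several tools are borrowed. Lemma \ref{dist} is a standard distortion lemma, as in \cite{CYZ}. Lemma \ref{hit} adapts Przytycki's shrinking neighborhoods \cite{Prz}. The end of the proof follows the use of backward orbits by Lyubich and Minsky \cite{LM}. Lemma \ref{count} bounds wandering sets by the hyperbolic area of a finitely punctured sphere. We recall this idea from a recent proof of Sullivan's no wandering domains theorem, for which we are unable to give a precise reference.

\section{Preliminaries}

Disks are open and Euclidean. For $B=B(z,r)$ we write $AB=B(z,Ar)$ and $B/A=B(z,r/A)$. The letter $C$ denotes constants that may depend on $f$ and may change from line to line.

\subsection{Weak tangents and porosity}
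Every sequence of closed sets in $\C$ has a subsequence that converges in the local Hausdorff sense, and distance functions converge along it \cite[Section 2]{Kar}.

\begin{lemma}\label{cork}
Let $D\subset\C$ be open with compact non-empty boundary. Every weak tangent of $\partial D$ has a $D$-component if and only if there is $\alpha>0$ such that $D\cap B(x,r)$ contains a disk of radius $\alpha r$ for all $x\in\partial D$ and $0<r\le1$.
\end{lemma}

\begin{proof}
If $\alpha$ exists, the rescaled disks at the scales $\lambda_n$ subconverge to a disk whose center lies in a $D$-component. If not, there are $p_n\in\partial D$ and $r_n\le1$ such that $D\cap B(p_n,r_n)$ contains no disk of radius $r_n/n$. Put $\lambda_n=r_n/\sqrt n$ and pass to a weak tangent. A $D$-component would give a fixed disk contained in $(D-p_n)/\lambda_n$ for infinitely many $n$, which is impossible.
\end{proof}

Taking $D=\C\setminus J$, we see that (2) and (3) in Theorem \ref{main} are equivalent. The equivalence of (2) and (4) is \cite[Theorem 5.2]{Luu}.

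\subsection{Lifetimes}
Until the end of Section \ref{mainsec}, $f$ is a map of degree $d$ as in Theorem \ref{main}, and $J$ is porous with constant $\alpha$. Let $F$ be the Fatou set, $\delta(z)=\dist(z,J)$, and $q$ the number of critical points in $J$. By Sullivan's theorem and the classification of Fatou components \cite{Mil}, every orbit in $F$ tends to an attracting cycle. We may assume that $\infty$ is an attracting periodic point.

Fix a compact set $K\subset F$ with $f(K)\subset K$, whose interior contains all attracting cycles and all critical points in $F$. Then $\C\setminus K$ is bounded. Fix $\varepsilon_0>0$ so that $\{\delta<3\varepsilon_0\}$ misses $f^{-1}(K)$. The \textit{lifetime} of a set or a point $E$ is
\[\tau(E)=\min\{n\ge0: f^n(E)\cap K\ne\emptyset\}.\]
It is finite when $E$ meets $F$, and it can only increase when $E$ shrinks. If $f^n(E)\subset E'$ and $\tau(E')\geq1$, then $\tau(E)\ge n+\tau(E')$. For $y\in F$ we have $\tau(y)\to\infty$ if and only if $\delta(y)\to0$.

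Since $J$ is uniformly perfect \cite{MR}, the hyperbolic density of $F$ is comparable to $1/\delta$ on bounded sets \cite{BP}.

\begin{lemma}\label{holes}
There are $C,\eta_0>0$ such that the following hold for $y\in F\setminus K$.
\begin{enumerate}
\item If $f^n(y)\notin K$, then $|(f^n)'(y)|\,\delta(y)\le C\delta(f^n(y))$.
\item If $\delta(f^n(y))<\varepsilon_0$, then the branch of $f^{-n}$ taking $f^n(y)$ to $y$ is univalent on $B(f^n(y),\delta(f^n(y)))$, and $|(f^n)'(y)|\,\delta(y)\ge\delta(f^n(y))/4$.
\item If $|y'-y|\le\delta(y)/2$, then $|\tau(y')-\tau(y)|\le C$.
\item $|f^m(y)-y|\ge\eta_0\delta(y)$ for all $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Schwarz--Pick lemma in $F$. So is (3), because a bounded hyperbolic neighborhood of $K$ lies in some $f^{-j}(K)$. The disk in (2) misses $J\cup K$, which contains the critical orbits, and Koebe's theorem gives the inequality.

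For (4), note that the orbit of $y$ meets the closure $K'$ of $f^{-1}(K)\setminus K$. This is a compact subset of $F$ without periodic points, on which the iterates tend uniformly to the attracting cycles. So the spherical distance from $w$ to $f^m(w)$ is bounded below for $w\in K'$ and $m\ge1$. Now apply the Schwarz--Pick lemma to the pair $y,f^m(y)$.
\end{proof}

\subsection{Pullbacks}
A \textit{pullback} of a disk $B$ by $f^n$ is a component $W$ of $f^{-n}(B)$, and its \textit{degree} is that of $f^n\colon W\to B$. Given a backward orbit $(x_t)_{t\ge0}$ of $x=x_0$, we denote by $W_t(\rho)$ the pullback of $B(x,\rho)$ by $f^t$ that contains $x_t$, and we call $t$ its \textit{age}. The degree is non-decreasing in $t$ and in $\rho$. Suppose that $B(x,\rho)\cap K=\emptyset$ and that $W_t(\rho)$ is simply connected. Then $W_t(\rho')$ is simply connected for $\rho'<\rho$. If also $W_{t+1}(\rho)$ contains no critical point, then $f$ maps it conformally onto $W_t(\rho)$.

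\begin{lemma}\label{dist}
For all $N,M\ge1$ there is $\theta=\theta(N,M)\in(0,1)$ with the following property. Let $B$ be a disk that misses $K$, let $W$ be a pullback of $B$ by $f^n$ of degree at most $N$, and let $W'\subset W$ be a pullback of $\theta B$ by $f^n$. Then $W'$ is simply connected, and $B(z,M\diam W')\subset W$ for all $z\in W'$.
\end{lemma}

\begin{proof}
The map $f^n|_W$ has at most $2N$ critical values. Hence there are concentric disks $\theta B\subset B_1\subset B_2\subset B$ such that $\overline{B_2}\setminus B_1$ contains none of them, and the modulus of this annulus is as large as we wish when $\theta$ is small. Let $U_j\supset f^{n-j}(W')$ be the pullback of $B_1$ by $f^j$, $0\le j\le n$. The outer boundary curve of $U_j$ is surrounded by an annulus of large modulus in the bounded set $\C\setminus K$. So $U_j$ is too small to contain two critical values of $f$. By induction all $U_j$ are simply connected, and hence so is $W'$. The pullback of $B_2$ around $U_n$ is the union of $\overline{U_n}$ and one annulus of large modulus, which gives the last claim.
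\end{proof}

\section{Main theorem}\label{mainsec}

We divide the proof into three propositions. Proposition \ref{doubling} says that the lifetime of a disk grows at most polynomially as the disk shrinks. Proposition \ref{dichotomy} implies that it grows at least polynomially at the points where semi-hyperbolicity fails. Proposition \ref{empty} shows that there are no such points. We begin with some lemmas on the iterates of a disk during its lifetime.

\begin{lemma}\label{valence}
There are $N_0$ and $C$ such that the following hold for every disk $B$ of radius $r$ and every $n<\tau(2B)$.
\begin{enumerate}
\item $f^n$ takes each value in $J$ at most $N_0$ times in $B$, counting multiplicity.
\item $\diam f^n(B)\le C\big(r/\min\{r,\delta(y)\}\big)^C\delta(f^n(y))$ for all $y\in B\cap F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=f^n$, $a\in J$ and $u=\log|g-a|$. By Lemma \ref{holes} (1), $|\nabla u|\le C/\delta$ on $2B\cap F$. For a disk $Q$ of radius $\rho$ put $I(Q)=\rho^{-1}\int_Q|\nabla u|$. Let $S<\infty$ be the supremum of $I(Q)$ over the disks with $4Q\subset\frac74B$, and fix such a $Q$. Covering $2Q$ by disks of radius $\rho/4$, we get $I(2Q)\le CS$.

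The argument principle, applied on the circles between $\frac32Q$ and $2Q$, shows that $g-a$ has at most $CS$ zeros $z_j$ in $\frac32Q$. Write $g'/(g-a)=\sum_j(z-z_j)^{-1}+h$ there. The mean value inequality gives $|h|\le CS/\rho$ on $Q$. Therefore $\int_E|\nabla u|\le CS|E|^{1/2}$ for all measurable $E\subset Q$. By porosity, the set $E=\{z\in Q:\delta(z)<\varepsilon\rho\}$ has area at most $\omega(\varepsilon)\rho^2$, where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$, independently of $Q$. Thus
\[I(Q)\le C/\varepsilon+C\omega(\varepsilon)^{1/2}S.\]
Choosing $\varepsilon$ small we obtain $S\le C$. The bound on the number of zeros now gives (1).

By a covering argument, $I(Q)\le C$ for all disks $Q\subset\frac32B$. So $u$ has bounded mean oscillation on these disks, by the Poincar\'e inequality. Choose $a\in J$ nearest to $g(y)$ and let $\rho=\min\{r,\delta(y)\}/4$. The mean of $u$ over $B(y,\rho)$ is $u(y)=\log\delta(g(y))$. It differs by at most $C\log(r/\rho)$ from the mean over $B(z,r/4)$, for any $z\in B$, and the latter mean is at least $u(z)$. This proves (2).
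\end{proof}

\begin{corollary}\label{limit}
\begin{enumerate}
\item Let $y_k\in F$, $M_k\to\infty$ and $g_k=f^{n_k}$. Suppose that $n_k<\tau(B(y_k,M_k\delta(y_k)))$ and $\delta(g_k(y_k))<\varepsilon_0$. Then the maps
\[\zeta\mapsto\frac{g_k(y_k+\delta(y_k)\zeta)-g_k(y_k)}{\delta(g_k(y_k))}\]
subconverge locally uniformly in $\C$ to a non-constant polynomial.
\item For each $M_0$ there is $M_1$ such that, if $y\in F$, $z=f^n(y)$ and $\delta(z)<\varepsilon_0$, then $\tau(B(y,M_1\delta(y)))\le n+\tau(B(z,M_0\delta(z)))$.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps in (1) have uniform polynomial growth by Lemma \ref{valence} (2), and their derivatives at $0$ are bounded below by Lemma \ref{holes} (2). Non-constant polynomials are onto. So, if $M_1$ is large and the left side in (2) exceeds $n$, then the image of the first disk under $f^n$ contains the second.
\end{proof}

\begin{lemma}\label{return}
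There is $R_0\ge2$ with the following property. Let $m\ge1$ and $r>0$, and suppose that $|f^m(z)-z|\le r$ and $\tau(B(z,R_0r))\ge R_0(m+1)$. Then $|(f^m)'(z)|\ge1+1/R_0$. Moreover, for some $\rho\in[2r,R_0r]$, the pullback of $B(z,\rho)$ by $f^m$ that contains $z$ has degree one and lies in $B(z,\rho)$.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples with $R_0=k\to\infty$, and let $g_k$ denote $f^m$ in the coordinate $\zeta=(\,\cdot-z)/r$. By Lemma \ref{holes} (4) we have $\delta(z)\le r/\eta_0$. By porosity, $B(z,r)$ contains a point at which $\delta$ is comparable to $r$. So Corollary \ref{limit} (1) gives, along a subsequence, $g_k=g_k(0)+A_kP_k$, where $|g_k(0)|\le1$, the numbers $A_k>0$ tend to some $A\in[0,\infty]$, and $P_k$ tends to a non-constant polynomial $P$ with $P(0)=0$. Let $V$ be a large fixed disk centered at $0$, so that it meets the rescaled Julia set.

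If $A=0$, or if $P$ is linear and $A|P'|<1$, then $g_k(V)\subset V$ for large $k$. This is impossible by Montel's theorem.

If $A>0$ and $\deg P\ge2$, then by Rouch\'e's theorem $g_k$ takes each value in $V$ at least twice in $V$. So its $j$th iterate takes each such value at least $2^j$ times. For $2^j>N_0$ this contradicts Lemma \ref{valence} (1).

If $P$ is linear and $A|P'|=1$, we may assume that $g_k(\zeta)\to\lambda\zeta+b$ with $|\lambda|=1$. Choose $j\geq1$ with $|\lambda^j-1|<\alpha\eta_0/2$. For large $L$, and then large $k$, the $j$th iterate of $g_k$ moves each point of $B(0,L)$ by less than $\alpha\eta_0L$. By porosity this contradicts Lemma \ref{holes} (4).

Hence $P$ is linear and $A|P'|>1$. Then both conclusions hold for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{short}
There are $N_1$ and $\theta_1\in(0,1)$ such that, if $B$ is a disk with $\tau(B)\ge R_0(n+1)$, then every pullback of $\theta_1B$ by $f^n$ has degree at most $N_1$.
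\end{lemma}

\begin{proof}
Let $B'=B/(2R_0+1)$, and let $W_1,\dots,W_n$ be its pullbacks along a backward orbit of the center. They miss $K$, so the critical points in them belong to $J$. We claim that no critical point $c$ lies in two of them, say in $W_a$ and $W_{a+m}$.

Otherwise both $v=f^a(c)$ and $f^m(v)$ lie in $B'$. Lemma \ref{return}, with $r=\diam B'$, gives a disk $V\supset B'$ whose pullback $V'\ni v$ by $f^m$ has degree one and lies in $V$. Let $V_a$ and $V_{a+m}$ be the pullbacks of $V$ by $f^a$ and $f^{a+m}$ that contain $c$. Then $f^a(V_{a+m})=V'\subset V$, so $V_{a+m}\subset V_a$. As $V'$ has degree one, the degree of $V_{a+m}$ is at most that of $V_a$. On the other hand, $f^m(W_{a+m})=W_a$, so $f^m$ maps $V_{a+m}$ onto $V_a$, with a critical point at $c$. Thus the degree of $V_{a+m}$ is at least twice that of $V_a$. This proves the claim.

So at most $q$ of the sets $W_t$ contain a critical point. At each such age we shrink the disk by the factor $\theta=\theta(d^q,1)$ from Lemma \ref{dist}, which keeps the pullback simply connected. The degree then grows only at these ages, each time by a factor of at most $d$. We may take $N_1=d^q$ and $\theta_1=\theta^q/(2R_0+1)$.
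\end{proof}

From now on we set $N_*=\max\{N_0,N_1\}$.

\begin{lemma}\label{extend}
For each $M\ge4$ there is $\theta_2=\theta_2(M)\in(0,1)$ with the following property. Let $Q$ be a disk that misses $K$, and let
\[0\le t\le t'\le t+(t+\tau(Q))/R_0-1.\]
Let $W$ be a pullback of $\theta_2Q$ by $f^{t'}$ such that $f^{t'-t}(W)$ lies in a pullback of $Q$ by $f^t$ of degree at most $N_*$. Then $f^{t'}(B(z,M\diam W))\subset Q$ for all $z\in W$.
\end{lemma}

\begin{proof}
Let $W'=f^{t'-t}(W)$ and $\theta=\theta(N_1,M)$. If $\theta_2$ is small, Lemma \ref{dist} gives a disk $B$ with $W'\subset\theta\theta_1B$ and $f^t(B)\subset Q$. Then $\tau(B)\ge t+\tau(Q)\ge R_0(t'-t+1)$. Apply Lemma \ref{short} to $B$, and then Lemma \ref{dist} to $\theta_1B$.
\end{proof}

We say that $y\in F$ is \textit{$(M,t)$-exposed} if $\tau(B(y,M\delta(y)))\le t$. For each $M$ there is $M'$ such that, whenever $\delta(f^s(y))<\varepsilon_0$,
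\begin{equation}\label{persist}
y\text{ is $(M,t)$-exposed}\ \Longrightarrow\ f^s(y)\text{ is $(M',\max\{t,R_0(s+1)\})$-exposed}.
\end{equation}
Indeed, the pullback of $B(f^s(y),\delta(f^s(y)))$ at $y$ has diameter at least $\delta(y)/C$, by Lemma \ref{holes}. If $M'$ is large and $Q=B(f^s(y),M'\delta(f^s(y)))$ has lifetime at least $R_0(s+1)$, then Lemma \ref{extend}, with the ages $0$ and $s$, shows that $f^s$ maps $B(y,M\delta(y))$ into $Q$. So $\tau(Q)\le t$.

The next lemma says that only boundedly many exposed points can survive for a long time on separate orbits.

\begin{lemma}\label{count}
For all $M\ge1$ and $0<\eta<1/2$ there is $C_0$ with the following property. Let $t,n\ge1$, and let $y_1,\dots,y_p$ be $(M,t)$-exposed points with $\tau(y_i)\ge n+C_0$. If the disks
\[B\big(f^s(y_i),\eta\delta(f^s(y_i))\big),\qquad 1\le i\le p,\quad 0\le s<n,\]
are pairwise disjoint, then $pn\le C_0(n+pt)$.
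\end{lemma}

\begin{proof}
For large $C_0$ all the numbers $\delta(f^s(y_i))$ are as small as we wish. Let $Z$ be the union of the cycle of $\infty$ and a repelling cycle of period at least $3$. Fix $y=y_i$, and let $\gamma$ be a circle $|z-y|=\rho$ that meets $J$, where $M\delta(y)\le\rho\le\varepsilon_0/2$. We claim that $f^{t+j}$ takes a value in $Z$ on the annulus $\rho/2<|z-y|<2\rho$, where $j$ depends only on $f$.

If not, the maps $f^s$, $s\le t$, omit $f^{-j}(Z)$ on the annulus. The sets $f^{-j}(Z)$ increase and accumulate at every point of $J$. Since $f^s(\gamma)$ meets $J$, the theorems of Montel and Hurwitz show that $\diam f^s(\gamma)<\varepsilon_0$, provided that $j$ is large. By the maximum principle and induction on $s$, the image of the disk bounded by $\gamma$ stays within $\varepsilon_0$ of $J$ up to time $t$. This is impossible because $y$ is exposed, and the claim follows.

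As $J$ is uniformly perfect, we can apply the claim to two circles and find $u_i,v_i\in f^{-(t+j)}(Z)\cap B(y_i,C\delta(y_i))$ with $|u_i-v_i|\ge\delta(y_i)$. Let $P_0$ consist of $Z$ and all $u_i,v_i$. Let $P_{s+1}$ be the union of $f(P_s)$ and the critical values of $f$, and let $P=P_0\cup\dots\cup P_n$. Then $\#P\le C(n+pt)$.

Write $\mu_E$ for the hyperbolic area in $\widehat\C\setminus E$. By Lemma \ref{holes} there is $\eta'>0$ such that $f^s$ maps $Q_i=B(y_i,\eta'\delta(y_i))$ injectively into the corresponding disk in the statement. The map $f$ is a covering over $\widehat\C\setminus P_{s+1}$, and $f^{-1}(P_{s+1})\supset P_s$. So the Schwarz--Pick lemma gives
\[\mu_P(f^s(Q_i))\ge\mu_{P_s}(f^s(Q_i))\ge\mu_{P_0}(Q_i)\ge\mu_{\{u_i,v_i,\infty\}}(Q_i)\ge1/C.\]
These $pn$ sets are disjoint, and the total mass of $\mu_P$ is $2\pi(\#P-2)$.
\end{proof}

\begin{proposition}\label{doubling}
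There is $C$ such that, for every disk $B$ of radius $r$ and every $y\in B\cap F$,
\[\tau(y)\le C\big(r/\min\{r,\delta(y)\}\big)^C(\tau(B)+1).\]
\end{proposition}

\begin{proof}
It suffices to show, for each $M$, that $\tau(y)/t$ is bounded over all $(M,t)$-exposed points $y$ with $t\ge1$. Indeed, porosity then gives $\tau(Q/2)+1\le C(\tau(Q)+1)$ for all disks $Q$. We iterate this, starting from $B(y,2r)$, and use Lemma \ref{holes} (3).

Suppose that $\tau(y)/t\to\infty$ along a sequence of $(M,t)$-exposed points. We omit the index of the sequence, and all statements are meant for its late terms. Call a sequence of sets \textit{long-lived} if its lifetime divided by $t$ tends to $\infty$, and \textit{short-lived} if this ratio is bounded. After a diagonal argument, for each integer $A\ge0$, every rational disk in the coordinate $(z-f^{At}(y))/\delta(f^{At}(y))$ is long-lived or short-lived.

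Let $M_1$ be given by Corollary \ref{limit} (2) for $M_0=4/\alpha$. Fix a small $\eta<\eta_0/4$, let $C_0$ be given by Lemma \ref{count} for $3M_1$ and $\eta$, and fix an integer $p>2C_0$. Let $A\in\N$, to be chosen later, and put $n=At$ and $w=f^n(y)$.

\medskip\noindent\textbf{Step 1: Separated points near $w$.}
We use the coordinate $(z-w)/\delta(w)$ in this step. The disk $B(0,1/2)$ is long-lived by Lemma \ref{holes} (3), and $B(0,M')$ is short-lived by \eqref{persist}. Let $\varrho\in[1/2,M']$ be the supremum of the radii of long-lived disks centered at $0$. By compactness there is $\xi$ with $|\xi|=\varrho$ all of whose neighborhoods are short-lived. These neighborhoods also contain long-lived points, so by Lemma \ref{holes} (3) the distance from $\xi$ to $J$ tends to $0$.

For $1\le i\le p$, porosity gives a point $z_i\in B((1-2\cdot8^{-i})\xi,8^{-i}\varrho)$ whose distance to $J$ lies between $\alpha8^{-i}\varrho$ and $4\cdot8^{-i}\varrho$. Back in the original coordinate, $B(z_i,M_0\delta(z_i))$ is short-lived and
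\begin{equation}\label{separated}
|z_i-z_j|\ge\delta(z_i)/7\qquad\text{for }i\ne j.
\end{equation}

\medskip\noindent\textbf{Step 2: Pulling back.}
The constants in this step do not depend on $A$. By porosity we can join $w$ to $z_i$ by a polygonal path with boundedly many vertices, such that $\delta\ge\delta(w)/C$ at each vertex, and each edge lies in $\theta_2(4)Q$ for a long-lived disk $Q$ of radius at most $C\delta(w)$. Lift this path under $f^n$, starting at $y$, and let $y_i$ be the endpoint of the lift.

Consecutive lifted vertices $v,v'$ lie in a pullback $W$ of $\theta_2(4)Q$. By Lemma \ref{extend}, $f^n$ maps $B(v,4\diam W)$ into $Q$, so this disk is long-lived. Cauchy's estimate and Lemma \ref{holes} (2) give $\delta(v),\delta(v')\ge\diam W/C$. By Lemma \ref{valence} (2), the distance from $f^s(v)$ to $f^s(v')$ is at most $C$ times the distance of either point from $J$. Going along the path we obtain
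\begin{equation}\label{link}
|f^s(y_i)-f^s(y)|\le C\delta(f^s(y)),\qquad C^{-1}\le\frac{\delta(f^s(y_i))}{\delta(f^s(y))}\le C,
\end{equation}
for all $s$ up to any fixed multiple of $t$.

The point $y_i$ is long-lived, and $B(y_i,M_1\delta(y_i))$ is short-lived by Corollary \ref{limit} (2). By \eqref{link} with $s=0$, there is a finite family of rational disks in the coordinate $(z-y)/\delta(y)$, independent of $A$, one member of which lies between $B(y_i,M_1\delta(y_i))$ and $B(y_i,3M_1\delta(y_i))$. The short-lived members of this family have lifetime at most $C't$, with $C'\geq1$ independent of $A$. So each $y_i$ is $(3M_1,C't)$-exposed.

\medskip\noindent\textbf{Step 3: A return.}
Choose $A>2C_0C'$, so that $pn>C_0(n+pC't)$. By Lemma \ref{count}, two of the disks in that lemma meet, say those at $f^s(y_i)$ and $f^{s+m}(y_j)$, where $0\le m<n-s$. These two points are at hyperbolic distance at most $C\eta$ in $F$, and so are all their iterates. If $m=0$, then $i\ne j$, and at time $n$ we contradict \eqref{separated}, since $\eta$ is small. So $m\ge1$.

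Put $w_l=f^{s+lm}(y)$ and $\sigma_l=|(f^{lm})'(w_0)|\delta(w_0)$. By Lemma \ref{holes}, $\sigma_l$ is comparable to $\delta(w_l)$. By \eqref{link} there is $C_1$ such that
\[|w_{l+1}-w_l|\le C_1\sigma_l\quad\text{and}\quad\sigma_{l+1}\ge\sigma_l/C_1,\]
for $lm$ up to any fixed multiple of $t$. Let $t_1=\lceil R_0(n+1)\rceil$ and $\varrho_l=\dist(w_l,f^{-t_1}(K))$. Then $\varrho_{l+1}\le\varrho_l+C_1\sigma_l$, and $\varrho_0\le M'\sigma_0$ by \eqref{persist}. If $\varrho_l\ge R_0C_1\sigma_l$, then Lemma \ref{return} gives $\sigma_{l+1}\ge(1+1/R_0)\sigma_l$, and hence $\varrho_{l+1}/\sigma_{l+1}\le\varrho_l/\sigma_l$. It follows that $\varrho_l/\sigma_l$ is bounded. So all $w_l$ are $(M'',t_1)$-exposed, with $M''$ independent of $l$.

Let $C_0'$ be given by Lemma \ref{count} for $M''$ and $\eta$, and fix an integer $p'>2C_0'$. Let $n'$ be a multiple of $m$ between $p't_1$ and $2p't_1$. Apply Lemma \ref{count} to the points $f^{in'}(w_0)$, $0\le i<p'$, and the time $n'$. The relevant disks are centered at distinct points of one orbit, so they are disjoint by Lemma \ref{holes} (4). We get $p'n'\le C_0'(n'+p't_1)\le2C_0'n'$, a contradiction.
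\end{proof}

By porosity, Proposition \ref{doubling} implies that
\begin{equation}\label{polyn}
\tau(B/A)\le CA^C(\tau(B)+1)\quad\text{and}\quad\diam B\le C(\tau(B)+1)^{-1/C}
\end{equation}
for all disks $B$ that miss $K$ and all $A\ge1$. The second inequality follows by comparing $B$ with a large concentric disk that meets $K$.

A pullback can meet a critical point at the tip of a long thin arm. The next lemma finds an encounter with a critical point at which the distortion is only logarithmic.

\begin{lemma}\label{hit}
Let $0<\kappa<1$. Let $B=B(x,r)$ be a disk with $\tau(B)\ge3R_0$, and fix a backward orbit of $x$. Suppose that $W_{t_0}(r)$ is simply connected of degree at most $N_*$, and that $W_{t_*}(\kappa r)$ contains a critical point for some $t_*>t_0$. Then there are $a\in(t_0,t_*]$, $\rho\in[\kappa r,r]$ and a critical point $c\in J\cap W_a(\rho)$ such that the following hold with $\ell=\log(3+a/\tau(B))$ and $C=C(\kappa)$.
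\begin{enumerate}
\item $W_a(\rho)$ has degree at most $dN_*$, and it is covered by at most $C\ell^4$ disks that are mapped into $B$ by $f^a$.
\item For some $s>0$ we have $f^a(B(c,2s))\subset B$ and $\diam f^a(B(c,s))\ge r/(C\ell^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\tau(B)$ and $\rho_0=r$, and define
\[t_l=t_{l-1}+\lfloor(t_{l-1}+\tau)/R_0\rfloor-1,\qquad\rho_l=\rho_{l-1}-(1-\kappa)r/(2l^2).\]
Then $\rho_l>\kappa r$ and $t_l+\tau\ge(1+1/(3R_0))^l\tau$. Let $a>t_0$ be the least age for which $W_a(\rho_l)$ contains a critical point $c$, where $l$ is determined by $t_{l-1}<a\le t_l$. Then $a\le t_*$ and $l\le C\ell$. Put $\rho=\rho_l$. By the minimality of $a$, both $W_{t_{l-1}}(\rho_{l-1})$ and $W_{a-1}(\rho)$ are simply connected of degree at most $N_*$. So $W_a(\rho)$ has degree at most $dN_*$.

Let $Q$ be a disk of radius $\rho_{l-1}-\rho_l$ centered in $B(x,\rho)$, and let $W$ be a pullback of $\theta_2(4)Q$ by $f^a$ that meets $W_a(\rho)$. The pullback of $Q$ that contains $f^{a-t_{l-1}}(W)$ lies in $W_{t_{l-1}}(\rho_{l-1})$. So Lemma \ref{extend} gives $f^a(B(z,4\diam W))\subset B$ for $z\in W$. For each $Q$ there are at most $dN_*$ such sets $W$, since $\theta_2(4)Q\cap B(x,\rho)$ is connected. As $Cl^4$ disks $\theta_2(4)Q$ cover $B(x,\rho)$, we obtain (1). For (2), take $Q$ centered at $f^a(c)$, $W\ni c$ and $s=2\diam W$.
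\end{proof}

Call a disk $B$ \textit{admissible} if its center lies in $J$ and $\tau(B)\ge3R_0$. For a backward orbit $\hat x$ of the center, let $\nu(B,\hat x)\in\N\cup\{\infty\}$ be the first age at which the pullback of $B$ has degree greater than $N_*$. Let $\nu(B)$ be the minimum over all $\hat x$. Both quantities can only increase when $B$ shrinks.

Lemma \ref{extend} with $t=\nu(B,\hat x)-1$, followed by Lemma \ref{valence} (1), shows that $\nu(\theta_2(4)B,\hat x)\ge(1+1/R_0)\nu(B,\hat x)$. Hence there is $R_1$ such that
\begin{equation}\label{four}
\nu(B/R_1,\hat x)\ge4\nu(B,\hat x)
\end{equation}
for all admissible $B$ and all $\hat x$. Lemma \ref{short} gives $\nu(\theta_1B)\ge\tau(B)/(2R_0)$. Together with \eqref{four}, this yields $\beta_0>0$ such that
\begin{equation}\label{growth}
\nu(B/A)\ge A^{\beta_0}\tau(B)/C\qquad\text{for }A\ge1/\theta_1.
\end{equation}

We now show that a disk for which $\nu$ is finite but much larger than $\tau$ produces another such disk, centered at a critical point.

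\begin{lemma}\label{splice}
There are $R_2,\Lambda_0>1$ and $\gamma>0$ with the following property. Let $B$ be admissible, with $\nu(B/R_2)<\infty$ and $\lambda:=\nu(B)/\tau(B)\ge\Lambda_0$. Then there are an admissible disk $B'$ and an integer $a\ge\nu(B)$ such that
\[\tau(B')\le2a,\qquad\nu(B')\ge\lambda^\gamma a,\qquad\nu(B'/\lambda^\gamma)<\nu(B/R_2).\]
\end{lemma}

\begin{proof}
Let $\theta=\theta(dN_*^2,4)$. We may assume that $R_1\ge2/\theta$, and we put $R_2=R_1^{2q+1}/\theta$. Write $B=B(x,r)$, $\tau=\tau(B)$ and $n=\nu(B/R_2)$, and fix $\hat x$ with $\nu(B/R_2,\hat x)=n$. For $0\le j\le2q+1$ let $r_j=r/R_1^j$ and $n_j=\nu(B(x,r_j),\hat x)$. Then $\nu(B)\le n_j\le n$, and $n_{j+1}\ge4n_j$ by \eqref{four}.

Let $j\le 2q$. The degree of $W_{n_j}(r_j)$ is at most $dN_*$. By Lemmas \ref{dist} and \ref{valence} (1), $W_{n_j}(\theta r_j)$ is simply connected of degree at most $N_*$. Since $W_{n_{j+1}}(r_{j+1})$ has larger degree, $W_t(r_{j+1})$ contains a critical point for some $t\in(n_j,n_{j+1}]$. So Lemma \ref{hit} applies to $B(x,\theta r_j)$, with $\kappa=1/2$ and $t_0=n_j$. It gives a critical point in $J$ and an age in $(n_j,n_{j+1}]$.

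Two of the indices $0,2,\dots,2q$, say $i<j$, give the same critical point $c$. Let $a$ and $b$ be the corresponding ages, so that $a>\nu(B)$ and $b\ge4a$. Put $\mu=a/\tau\ge\lambda$ and $\mu'=b/\tau$. Let $s$ be the radius in Lemma \ref{hit} (2) at the age $a$.

Let $Q\subset B(c,s)$ be a disk of radius $\varepsilon s$, and choose $y\in Q$ with $\delta(y)\ge\alpha\varepsilon s$. By Lemma \ref{valence} (2), the point $f^a(y)\in B$ satisfies $\delta(f^a(y))\ge\varepsilon^Cr/(C\log^2\mu)$. So Proposition \ref{doubling} gives
\[\tau(Q)\le\tau(y)\le a+C(\varepsilon^{-1}\log\mu)^C\tau.\]
Fix a small $\beta>0$. If $\Lambda_0$ is large, it follows that
\begin{equation}\label{flat}
\tau(Q)\le2a\ \text{ if }\varepsilon\ge\mu^{-\beta},\qquad\tau(Q)\le a+\sqrt{b\tau}<b\ \text{ if }\varepsilon\ge(\mu')^{-\beta}.
\end{equation}

Let $\sigma=s\mu^{-\beta/2}$. We claim that $W_b(r_{j+1})\subset B(c,\sigma)$. By Lemma \ref{hit} (1), this set lies in a connected set that contains $c$ and is covered by $C\log^4\mu'$ disks of lifetime at least $b$. If the claim fails, one of these disks meets $B(c,\sigma)$ and has radius at least $\sigma/(C\log^4\mu')$. For large $\Lambda_0$ it then contains a disk $Q\subset B(c,s)$ of radius $(\mu')^{-\beta}s$, contrary to \eqref{flat}.

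The degree of $W_n(r_{j+1})$ exceeds $dN_*^2$. Otherwise Lemmas \ref{dist} and \ref{valence} (1) would bound the degree of $W_n(r/R_2)$ by $N_0$. The degree of $W_b(r_{j+1})$ is at most $dN_*$. So $f^{n-b}\colon W_n(r_{j+1})\to W_b(r_{j+1})$ has degree greater than $N_*$, and the claim gives $\nu(B(c,\sigma))\le n-b<n$.

Let $B'=B(c,s\mu^{-\beta/4})$. Since $\tau(B(c,s))\ge a$, this disk is admissible, and \eqref{growth} gives $\nu(B')\ge\mu^{\beta_0\beta/4}a/C$. By \eqref{flat}, $\tau(B')\le2a$. Finally, $B'/\mu^{\beta/4}=B(c,\sigma)$. The lemma follows with $\gamma=\min\{\beta/4,\beta_0\beta/8\}$.
\end{proof}

\begin{proposition}\label{dichotomy}
There are $R,\Lambda>1$ such that every admissible disk $B$ with $\nu(B/R)<\infty$ satisfies $\nu(B)<\Lambda\tau(B)$.
\end{proposition}

\begin{proof}
Write $\lambda(B)=\nu(B)/\tau(B)$. In the setting of Lemma \ref{splice} we have $\nu(B/R_2)>\nu(B')\ge\lambda(B)^\gamma\nu(B)$. By \eqref{polyn}, after increasing $\Lambda_0$, this gives
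\begin{equation}\label{accelerate}
\lambda(B/R_2)\ge\lambda(B)^{1+\gamma/2}.
\end{equation}
Choose $k\in\N$ with $(1+\gamma/2)^k\ge2/\gamma$, and put $R=R_2^{k+1}$ and $\Lambda=\max\{\Lambda_0,R,2\}$.

Suppose that there are counterexamples, and take one for which the integer $\nu(B/R)$ is least. By \eqref{accelerate}, $\lambda(B/R_2^k)^\gamma\ge\Lambda^2$. Lemma \ref{splice}, applied to $B/R_2^k$, gives an admissible disk $B'$ with
\[\lambda(B')\ge\Lambda^2/2\ge\Lambda\quad\text{and}\quad\nu(B'/R)\le\nu(B'/\Lambda^2)<\nu(B/R).\]
This contradicts the choice of $B$.
\end{proof}

Let $X$ be the set of $x\in J$ such that $\nu(B(x,r))<\infty$ for all small $r>0$. It is closed, and $f(X)\subset X$. By Proposition \ref{dichotomy} and \eqref{growth},
\begin{equation}\label{lower}
\tau(B/A)\ge A^{\beta_0}\tau(B)/C
\end{equation}
for every admissible disk $B$ centered in $X$ and every $A\ge1/\theta_1$.

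\begin{proposition}\label{empty}
The set $X$ is empty, and $f$ is semi-hyperbolic.
\end{proposition}

\begin{proof}
The second statement follows from the first by the compactness of $J$. Suppose that $X\ne\emptyset$.

\medskip\noindent\textbf{Claim:} For each $\kappa\in(0,1)$ there is $\varepsilon(\kappa)>0$ with the following property. Let $B=B(x_0,r)$ miss $X$, with $r,\delta(x_0)\le\varepsilon(\kappa)$. Let $x_1,\dots,x_n$ be a backward orbit of $x_0$ that stays within $\varepsilon(\kappa)$ of $X$. Then the pullback of $\kappa B$ along this orbit has degree one.

\medskip
Indeed, $\tau=\tau(B)$ is large when $\varepsilon(\kappa)$ is small. If the claim fails, Lemma \ref{hit} with $t_0=0$ gives a critical point $c\in W_a(\rho)$, where $a\le n$. By \eqref{polyn},
\[|c-x_a|\le C\log^4(3+a/\tau)\,(a+\tau)^{-1/C},\]
which tends to $0$ uniformly in $a$ as $\tau\to\infty$. There are finitely many critical points, so $c\in X$ when $\varepsilon(\kappa)$ is small. Then $f^a(c)\in X\cap B$, which is absurd.

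We next construct a backward orbit in $F$ that follows $X$ closely. By porosity there are points $y\in F$ with $\dist(y,X)\le\delta(y)/\alpha$ and with $\delta(y)$ arbitrarily small. Let $M$ be a large constant and let $\varepsilon_1=\min\{\varepsilon_0/2,\varepsilon(1/2)/M\}$. As long as the orbit of such a point $y$ stays within $\varepsilon_1$ of $J$, we have
\[\dist(f^s(y),X)\le M\delta(f^s(y)).\]
To see this, let $s$ be the first time at which it fails. By the claim, half of the disk $B(f^s(y),M\delta(f^s(y)))$ pulls back univalently to $y$, and the pullback misses $X$. Koebe's theorem and Lemma \ref{holes} (1) then give $\dist(y,X)\ge M\delta(y)/C$, which is false for large $M$.

Follow each of these orbits until just before it first leaves $\{\delta\le\varepsilon_1\}$. The endpoints lie in a compact subset of $F$, and the lengths tend to infinity as $\delta(y)\to0$. A diagonal argument gives a backward orbit $(y_s)_{s\ge0}$ in $F$ with $\delta(y_s)\le\varepsilon_1$ and
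\[\delta(y_s)\le r_s:=\dist(y_s,X)\le M\delta(y_s).\]
Since $\tau(y_s)\ge s$, we have $r_s\to0$. Put $G_s(\zeta)=f^s(y_s+r_s\zeta)$. By Lemma \ref{holes}, the numbers $|G_s'(0)|$ are bounded above and below.

We show that a subsequence of $G_s$ converges in $\D$. By the claim there are $\kappa_s\to1$ such that, for large $s$ and all $u\ge s$, the disk $B(y_s,\kappa_sr_s)$ pulls back univalently to $y_u$. In rescaled coordinates we obtain univalent maps $\psi_{s,u}\colon\kappa_s\D\to\C$ with $\psi_{s,u}(0)=0$ and $G_u\circ\psi_{s,u}=G_s$. Their derivatives at $0$ are bounded above and below. So, along one sequence $u\to\infty$, we have $\psi_{s,u}\to\psi_s$ for every $s$, with $\psi_s$ univalent. Along this sequence $G_u$ converges to $G_s\circ\psi_s^{-1}$ on $\psi_s(\kappa_s\D)$. Hence it converges to a non-constant meromorphic function $G$ on the domain $\Omega=\bigcup_s\psi_s(\kappa_s\D)$, and $G\circ\psi_s=G_s$.

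Along a subsequence, $\psi_s$ converges to a univalent map $\psi$ on $\D$, and $\psi(\D)\subset\Omega$ by Hurwitz's theorem. Thus $G_s$ converges locally uniformly in $\D$ to the non-constant function $G\circ\psi$.

Choose $x_s\in X$ with $|x_s-y_s|=r_s$. We may assume that $(x_s-y_s)/r_s\to\xi\in\partial\D$. Fix $\varepsilon>0$. Since $G\circ\psi$ is open, there are $\zeta\in\D$ with $|\zeta-\xi|<\varepsilon/2$, and $j\in\N$, such that $f^j(G(\psi(\zeta)))$ is an interior point of $K$. Therefore
\[\tau(B(x_s,\varepsilon r_s))\le s+j\]
for all large $s$ in the subsequence. On the other hand, Proposition \ref{doubling} and $\tau(y_s)\ge s$ give $\tau(B(x_s,2r_s))\ge s/C$ for large $s$. By \eqref{lower}, $\tau(B(x_s,\varepsilon r_s))\ge2s$ if $\varepsilon$ is small enough. This is a contradiction.
\end{proof}

Proposition \ref{empty} is the implication from (2) to (1) in Theorem \ref{main}, and the reverse implication is contained in \cite{PU}. Since (2), (3) and (4) are equivalent, Theorem \ref{main} is proved.

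\section{Further consequences for polynomials}\label{further}

\begin{proof}[Proof of Theorem \ref{poly}]
The equivalence of (1) and (3) is the theorem of Carleson, Jones and Yoccoz \cite[Theorem 1.1]{CYZ}. If $D$ is a John domain, its John curves provide the disks required in Lemma \ref{cork}, so (2) holds.

Suppose that (2) holds. By Lemma \ref{cork}, $D\cap B(x,r)$ contains a disk of radius $\alpha r$ for all $x\in\partial D=J$ and $r\le1$. In particular, $J$ is porous. The map $f$ has no parabolic point $x$. Indeed, by the Leau--Fatou flower theorem \cite{Mil}, the part of $D\cap B(x,r)$ near such a point would lie within $o(r)$ of finitely many rays from $x$. Polynomials have no Herman rings, and Siegel disks are excluded by hypothesis. So Theorem \ref{main} gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{uni}]
If $0$ is a recurrent point of $J$, then the map is not semi-hyperbolic. It has no parabolic cycle, because such a cycle would attract the critical point from inside the Fatou set. By Theorem \ref{main}, $J$ has Assouad dimension $2$. Otherwise $J$ contains no recurrent critical point, so it is porous by \cite{PU} and has Assouad dimension less than $2$. Finally, an infinitely renormalizable map $z^d+b$ has only repelling cycles in $\C$, and its critical point is a recurrent point of $J$.
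\end{proof}

\end{document}
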